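# Form-factor-independent test of lepton universality from visible momenta alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing form-factor-independent tests of lepton universality in $H_b\to X_c\ell\bar\nu$ require the momentum transfer $q$ in each event, and the angular tests also require the $\tau$ direction. We show that neither is needed. In the Standard Model the ordinary ratio $R(X)=\Gamma_\tau/\Gamma_\ell$ equals a ratio of two event averages that involve only visible laboratory momenta. For a massless light lepton we give both weights in closed form. The relation holds for any hadronic tensor, exclusive or inclusive, and for any unknown momentum spectrum of an unpolarized parent. We extend it to a family of relations that are exact in the light-lepton mass. The family is complete for a $V-A$ lepton current: it is satisfied if and only if one hadronic tensor describes both modes. It therefore implies the convexity test of Groote *et al.* The basic relation, unlike that test, responds linearly to a tensor coupling.

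## I. Introduction

Semitauonic $b$-hadron decays have been studied intensively since BABAR reported an excess in $\bar B\to D^{(*)}\tau\bar\nu$ [1]. Measurements continue at Belle II and LHCb [2], and the tension with the Standard Model (SM) persists. Ref. [3] reviews the situation and the role of hadronic uncertainties.

Form-factor dependence can be reduced by reweighting the light-lepton mode [4], and it can be removed by using angular information. Cohen, Lamm and Lebed [5] constructed weighted rates that are equal in the $\tau$ and $\mu$ modes. Groote *et al.* [6] obtained such an equality for mesons and baryons from the $\cos^2\theta$ coefficient,

$$\Gamma^{\rm optd}_{U-2L}(e)=\Gamma^{\rm optd}_{U-2L}(\mu)=\Gamma^{\rm optd}_{U-2L}(\tau).\tag{1}$$

Both proposals assume that the $\tau$ momentum is known. Celis *et al.* [7] observed that the negative-helicity $\tau$ rate is free of the scalar amplitude. The helicity and the angular asymmetries of the $\tau$ can be inferred from its visible decay products [8–10], but these methods work in the rest frame of $q$. They still need the parent momentum, which requires either a fully reconstructed tag or a kinematic approximation.

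Here we dispense with the parent momentum as well. We first construct universality relations whose weights are *polynomials* in that momentum. We then use the isotropy of the parent decay to evaluate such polynomials from visible momenta. Isotropy was used earlier by Kawabata *et al.* [11] to build velocity-independent observables for mass measurements. The main difficulty in our case is that the light-lepton weight must vanish for $q^2<m_\tau^2$, which no nonzero polynomial in $q^2$ does. We overcome it by letting the polynomial's coefficients depend on the visible mass.

The simplest result is

$$R(X)=\frac{\Gamma(H_b\to X\tau\bar\nu)}{\Gamma(H_b\to X\ell\bar\nu)}=\frac{\langle\hat f\rangle_\ell}{\langle\hat w\rangle_\tau},\tag{2}$$

where $\hat w$ and $\hat f$, given in Eq. (25), contain only laboratory energies and invariant masses of visible particles. No tag, flight direction or production model enters. Section V extends Eq. (2) to a complete family of tests. To our knowledge these are the first form-factor-independent tests of $\tau/\ell$ universality in these decays that do not require $q$.

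We work at leading electroweak order, with massless neutrinos and narrow widths for the parent and the $\tau$. Averages refer to the full phase space of the signal.

## II. Generic weighted decay rate

Consider $H_b(P)\to X(K)\,\ell^-(p)\,\bar\nu(k)$ with an unpolarized parent. We write

$$P^2=m_1^2,\qquad K^2=m_2^2,\qquad q=P-K,\qquad s=q^2,\qquad m=m_\tau,$$

$$\Delta=s-m^2,\qquad \Sigma=s+m^2,\qquad \Delta_\ell=s-m_\ell^2,\qquad \Delta_+=\max(\Delta,0).$$

The label $\ell$ denotes $e$ or $\mu$. The mass $m_2$ may vary from event to event. One may record only $K$, or several momenta $K_a$ that sum to $K$, as in $D^*\to D\pi$.

The strong interaction enters through a tensor $W_{\mu\nu}(P,K_a)$. It is contracted with $L^{\mu\nu}(p)$, where

$$L^{\mu\nu}(a)=a^\mu k^\nu+a^\nu k^\mu-g^{\mu\nu}a\cdot k+i\epsilon^{\mu\nu\alpha\beta}a_\alpha k_\beta .\tag{3}$$

The sign convention for $\epsilon$ will not matter. In the $q$ rest frame the $\tau$ mode has

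$$p=(E,k_0\mathbf e),\qquad k=k_0(1,-\mathbf e),\qquad k_0=\frac{\Delta}{2\sqrt s},\qquad E=\frac{\Sigma}{2\sqrt s}.\tag{4}$$

Fix a $\tau$ decay channel and let $d$ be its total visible momentum. The decay distribution is linear in the $\tau$ polarization vector $\mathcal P$. Covariance then gives

$$\begin{aligned}\overline{d^\mu}&=e_1p^\mu+\kappa_1m\mathcal P^\mu,\\ \overline{d^\mu d^\nu-\tfrac14d^2g^{\mu\nu}}&=e_2\left(p^\mu p^\nu-\tfrac14m^2g^{\mu\nu}\right)+\kappa_2m\,(p^\mu\mathcal P^\nu+\mathcal P^\mu p^\nu),\end{aligned}\tag{5}$$

where the bar averages over the $\tau$ decay. The four constants are listed in Sec. VI. We require only $\kappa_1\neq0$. In the $\tau$ frame $m^2e_2=\overline{d_0^2+\mathbf d^2/3}>0$. Positivity of an angular distribution linear in the cosine gives $|\kappa_1|\le e_1/3$.

A $\tau^-$ with spin vector $\varsigma$ is produced with the tensor $\frac12L(p-m\varsigma)$. Hence $(B\cdot\mathcal P)\,W\!\cdot\!L(p)=m\,W\!\cdot\!L(B)$ whenever $B\cdot p=0$. An event weight $w$ with $\bar w=A+B\cdot\mathcal P$ therefore replaces $L(p)$ by $L(a)$, with

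$$a=A\,p+m\left(B-\frac{B\cdot p}{m^2}\,p\right).\tag{6}$$

For a light lepton, $a=wp$. In either mode,

$$\Gamma\langle w\rangle=\int d\mu\;W_{\mu\nu}\,\mathcal L^{\mu\nu}[w],\qquad \mathcal L^{\mu\nu}[w]=v\int\frac{d\Omega_{\mathbf e}}{4\pi}L^{\mu\nu}(a).\tag{7}$$

Here $v=\Delta/s$ or $\Delta_\ell/s$, and the hadronic measure $d\mu$ does not depend on the lepton. The average $\langle\cdot\rangle_\tau$ is normalized within the chosen $\tau$ channel.

## III. Optimized weights

We seek pairs of weights with the same $\mathcal L^{\mu\nu}$ in the two modes. By Eq. (7), they give equal weighted rates for every common $W_{\mu\nu}$.

Let $b$ be a vector built from $P$ and the $K_a$ with $b\cdot q=0$, and define

$$T_0=1,\qquad T_1(d)=b\cdot d,\qquad T_2(d)=3s(b\cdot d)^2+b^2\left[(q\cdot d)^2-s\,d^2\right].\tag{8}$$

These are solid harmonics of rank 0, 1 and 2 in the $q$ frame. We shall find polynomial weights $w_j$ and functions $f_j(s)$ such that, for $s>m^2$,

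$$\mathcal L_\tau[w_j]=\mathcal L_\ell[f_j\,T_j(p)],\qquad j=0,1,2.\tag{9}$$

By covariance and homogeneity we may take $b^\mu=(0,0,0,-1)$, so that $b\cdot p=p^z$. We put $\lambda=m_\ell^2/m^2$.

### A. Rank zero

A rotationally invariant weight leaves only $\mathcal L^{00}$ and $\mathcal L^{ij}=\mathcal L_T\delta^{ij}$. For the unit weight, $a=p$ and

$$(\mathcal L^{00},\mathcal L_T)=\frac{\Delta^2}{6s^2}\,(3m^2,\;2s+m^2).\tag{10}$$

The light-lepton expression follows from $m\to m_\ell$. Now take

$$w_*=\frac{(e_1+\kappa_1)s+(e_1-\kappa_1)m^2-2\,q\cdot d}{2\kappa_1}.\tag{11}$$

Equations (5) and (6) give $a=sp-m^2q=sk_0(1,\mathbf e)$, so that $(\mathcal L^{00},\mathcal L_T)=(0,\Delta^3/3s)$. The mean of $w_*$ is $\Delta$ for negative $\tau$ helicity and zero for positive helicity. It is thus a polynomial form of the helicity projection of Refs. [7,8].

Comparison with Eq. (10) proves Eq. (9) for

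$$w_0=(1-\lambda)w_*+\lambda\Delta,\qquad f_0=\frac{\Delta_+^3}{\Delta_\ell^2}.\tag{12}$$

### B. Rank one

Consider the two weights $b\cdot d$ and $2(b\cdot d)(q\cdot d)$. Their vectors (6) are

$$\begin{aligned}a_1&=(e_1-\kappa_1)(b\cdot p)p+\kappa_1m^2b,\\ a_2&=(e_2-2\kappa_2)\Sigma\,(b\cdot p)p+2\kappa_2m^2(b\cdot p)q+\kappa_2\Sigma\,m^2b.\end{aligned}$$

Only the vector parts of Eq. (3) can survive the angular average. One of them, $\mathbf a\times\mathbf k$, averages to zero term by term. We parametrize the angular averages of the other two as

$$a^0k^z+a^zk^0\to-\frac{m^2k_0}{6s}\,\alpha,\qquad a^zk^0-a^0k^z\to\frac{k_0}{6}\,\beta .$$

Using Eq. (4), the three structures give:

| $a$ | $\alpha$ | $\beta$ |
|---|---|---|
| $(b\cdot p)p$ | $\Delta$ | $\Delta$ |
| $m^2b$ | $6s$ | $-6m^2$ |
| $m^2(b\cdot p)q$ | $s\Delta$ | $m^2\Delta$ |

Therefore

$$\begin{aligned}\alpha_1&=(e_1-\kappa_1)\Delta+6\kappa_1s,&\alpha_2&=(e_2-2\kappa_2)\Sigma\Delta+2\kappa_2s(\Delta+3\Sigma),\\ \beta_1&=(e_1-\kappa_1)\Delta-6\kappa_1m^2,&\beta_2&=(e_2-2\kappa_2)\Sigma\Delta+2\kappa_2m^2(\Delta-3\Sigma).\end{aligned}$$

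Their determinant is $\alpha_2\beta_1-\alpha_1\beta_2=2\Delta D_1$, with

$$D_1=\kappa_2(e_1+2\kappa_1)\Delta^2+3(\kappa_2e_1-\kappa_1e_2)\Sigma^2 .\tag{13}$$

The light-lepton weight $b\cdot p$ corresponds to the first row of the table with $m\to m_\ell$. Its two vector parts have the ratio $-m_\ell^2/s$. A $\tau$ weight reproduces this ratio if $\alpha=\lambda\beta$, and we meet this condition with

$$w_1=(b\cdot d)\left[\alpha_2-\lambda\beta_2-2(\alpha_1-\lambda\beta_1)\,q\cdot d\right],\qquad f_1=\frac{2\Delta_+^3D_1}{\Delta_\ell^3}.\tag{14}$$

The factor $f_1$ follows because $vk_0\beta/6$ equals $\Delta^3D_1/6s^{3/2}$ for $w_1$ and $\Delta_\ell^3/12s^{3/2}$ for $b\cdot p$.

### C. Rank two

Write $T_2(d)=s\,t^{\mu\nu}d_\mu d_\nu$ with $t={\rm diag}(0,-1,-1,2)$. Then

$$a^\mu=s\left[(e_2-2\kappa_2)(t^{\alpha\beta}p_\alpha p_\beta)\,p^\mu+2\kappa_2m^2t^{\mu\nu}p_\nu\right].$$

Rotational covariance forces $\mathcal L^{\mu\nu}\propto t^{\mu\nu}$, so one component suffices. The structures $(t^{\alpha\beta}p_\alpha p_\beta)p^\mu$ and $t^{\mu\nu}p_\nu$ contribute $-8k_0^4/15$ and $4k_0^2/3$ to the average of $L^{zz}$. Thus

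$$\mathcal L^{zz}_\tau=-\frac{\Delta^3D_2}{30s^2},\qquad D_2=(e_2-2\kappa_2)\Delta^2-20\kappa_2m^2s .\tag{15}$$

The light-lepton result follows from $e_2=1$, $\kappa_2=0$ and $m\to m_\ell$. Hence

$$w_2=T_2(d),\qquad f_2=\frac{\Delta_+^3D_2}{\Delta_\ell^5}.\tag{16}$$

For $b$ along the hadron axis, this relation tests the combination $\mathcal H_U-2\mathcal H_L$ of Eq. (1).

Neither $D_1$ nor $D_2$ vanishes identically. Since $e_1+2\kappa_1>0$, the identity $D_1\equiv0$ would force $\kappa_2=0$ and then $\kappa_1e_2=0$. Likewise $D_2\equiv0$ would force $e_2=0$. Each $f_j$ therefore has only finitely many zeros above threshold.

## IV. Observables built from visible momenta

### A. A linear weight for the light-lepton mode

In this subsection $m_\ell=0$. Equations (7) and (12) then give

$$\Gamma_\tau\langle w_*\rangle_\tau=\Gamma_\ell\langle f_0\rangle_\ell,\qquad f_0=\Delta_+^3/s^2 .\tag{17}$$

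The weight $w_*$ is linear in $P$, because $s=m_1^2+m_2^2-2P\cdot K$. We now replace $f_0$ by a weight that is also linear in $P$ and has the same mean for every hadronic tensor.

Let $Y=K+p$ be the visible momentum and $m_Y$ its mass. Define

$$\omega=\frac{P\cdot K}{m_1m_2},\qquad e^{\xi}=\frac{m_Y^2}{m_1m_2},\qquad C=\cosh\xi,\qquad S=\sinh\xi,$$

and $\varphi(\omega)=f_0(m_1^2+m_2^2-2m_1m_2\omega)$. The function $\varphi''$ is continuous and $\varphi'''$ is bounded. The required weight is

$$\begin{aligned}\tilde f(\omega,\xi)={}&\varphi+(\omega-C)\left[\varphi'+\tfrac23e^{-\xi}S^2\varphi''\right]\\&+\tfrac23\,\Theta(\xi)\,e^{-2\xi}\,\frac{\partial}{\partial C}\left[(\omega-C)(C^2-1)^2\varphi''\right],\end{aligned}\tag{18}$$

where $\Theta$ is the step function. On the right, $\varphi$ and its derivatives are evaluated at the *visible* argument $C$. The weight is bounded and linear in $\omega$.

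To prove $\langle\tilde f\rangle_\ell=\langle f_0\rangle_\ell$, fix the hadronic momenta and put $\omega=\cosh\eta$ with $\eta\ge0$. In the $X$ rest frame, twice the lepton energy ranges between $m_1e^{\mp\eta}-m_2$, so $|\xi|\le\eta$. The variable $e^\xi$ is an affine function of the lepton helicity cosine $\cos\theta$, and the distribution is quadratic in $\cos\theta$. It therefore suffices to show that

$$\int_{-\eta}^{\eta}d\xi\,e^{j\xi}\left[\varphi(\omega)-\tilde f(\omega,\xi)\right]=0,\qquad j=1,2,3.\tag{19}$$

Each contribution can be written as $\int_1^\omega dC\,(\omega-C)\varphi''(C)\,I_j$, where now $\xi\ge0$.

1. The remainder $\varphi(\omega)-\varphi(C)-(\omega-C)\varphi'(C)$ equals $\int_C^\omega dC'(\omega-C')\varphi''(C')$. Exchanging the integrations gives $I_j=(2/j)\sinh j\xi$.
2. The term $\frac23(\omega-C)e^{-\xi}S^2\varphi''$ gives $I_j=\frac43S\cosh(j-1)\xi$.
3. The last term of Eq. (18) is integrated by parts using $d\xi=dC/S$. The boundary terms vanish at $C=1$ and $C=\omega$. One finds $I_j=\frac23Se^{(j-2)\xi}[C-(j-2)S]$, which equals $\frac23S$, $\frac23SC$ and $\frac23S$ for $j=1,2,3$.

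The second and third contributions add up to $2S$, $2SC$ and $\frac23S(2\cosh2\xi+1)$. These are the three values of $(2/j)\sinh j\xi$, which proves Eq. (19).

### B. Removal of the parent momentum

Let $u=P/m_1$, let $n$ be the four-velocity of any fixed reference frame, and let $\gamma=n\cdot u$. Consider a Lorentz-invariant weight $w(u)$ that is polynomial in $u$, with coefficients that depend on visible momenta. Subtracting traces and using $u^2=1$, we write

$$w(u)=\sum_Nw^{(N)}(u),$$

where $w^{(N)}$ is invariant, homogeneous of degree $N$, and satisfies $\Box_uw^{(N)}=0$. Define

$$Z_N(\cosh y)=\frac{\sinh(N+1)y}{(N+1)\sinh y}\ge1,\qquad z_N=\langle Z_N(\gamma)\rangle .$$

We claim that

$$\langle w(u)\rangle=\langle\hat w\rangle,\qquad \hat w=\sum_N\frac{w^{(N)}(n)}{z_N}.\tag{20}$$

To see this, fix $u$ and average $w^{(N)}(n)$ over the decay, treating $n$ as a free vector. The result is a homogeneous polynomial in $n$ that solves the wave equation. In the parent frame it is rotationally invariant, so it has the form $\sum_ic_i\,n_0^{N-2i}|\mathbf n|^{2i}$. The wave equation determines every $c_i$ from $c_0$, and the unique solution is

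$$c_0\,\frac{(n_0+|\mathbf n|)^{N+1}-(n_0-|\mathbf n|)^{N+1}}{2(N+1)|\mathbf n|}.\tag{21}$$

For $n^2=1$ this is $c_0Z_N(\gamma)$. Setting $n=u$ shows that $c_0=\langle w^{(N)}(u)\rangle$, which does not depend on $u$. Averaging over production proves Eq. (20).

The numbers $z_N$ describe production and are common to all decay modes. They can themselves be measured from visible momenta. In a light-lepton event, $(P-Y)^2=0$ fixes

$$\gamma_Y\equiv\frac{u\cdot Y}{m_Y}=\frac{m_1^2+m_Y^2}{2m_1m_Y}.\tag{22}$$

By Eq. (21), taken in the $Y$ frame, $Z_N(n\cdot Y/m_Y)/Z_N(\gamma_Y)$ is a weight of pure degree $N$ in $n$. At $n=u$ it equals one in every event. Consequently

$$z_N=\left\langle\frac{Z_N(E_Y/m_Y)}{Z_N(\gamma_Y)}\right\rangle_\ell,\qquad E_Y=n\cdot Y,\tag{23}$$

and in particular

$$\bar\gamma\equiv z_1=\left\langle\frac{2m_1E_Y}{m_1^2+m_Y^2}\right\rangle_\ell .\tag{24}$$

For a spin-$\frac12$ parent with polarization $\mathcal S$, covariance allows only an extra term proportional to $n\cdot\mathcal S$ in these averages. Parity-conserving production from unpolarized beams makes $\mathcal S$ normal to the production plane, so this term vanishes in the collision frame. The results thus also cover strongly produced $\Lambda_b$ baryons.

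### C. The relation for $R(X)$

For a linear weight, Eq. (20) amounts to the substitution $u\to n/\bar\gamma$. Applying it to Eqs. (11) and (18) turns Eq. (17) into Eq. (2), with

$$\boxed{\begin{aligned}\hat w&=\frac{1}{2\kappa_1}\Big\{(e_1+\kappa_1)(m_1^2+m_2^2)+(e_1-\kappa_1)m_\tau^2+2K\cdot d-\frac{2m_1}{\bar\gamma}\big[(e_1+\kappa_1)E_X+E_d\big]\Big\},\\ \hat f&=\tilde f\!\left(\frac{E_X}{\bar\gamma\,m_2},\ \ln\frac{m_Y^2}{m_1m_2}\right).\end{aligned}}\tag{25}$$

Here $E_X=n\cdot K$ and $E_d=n\cdot d$. The substitution does not reconstruct individual events, but it preserves the averages exactly, however broad the parent spectrum is.

## V. A complete set of tests

### A. Arbitrary rank and light-lepton mass

We now keep $m_\ell$ and treat all three ranks. Multiply Eq. (9) by $\Delta^6$ and put $g_j=\Delta^6f_j$. Each $g_j$ is $\Delta_+^9$ times a function that is smooth for $s>m_\ell^2$. We replace it by a polynomial in $s$ whose coefficients depend on $x=K\cdot p$ and $m_2$.

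At fixed $m_2$, the boundary of the Dalitz plot is

$$s_\pm(x)=m_\ell^2+\left(\frac{m_1^2}{m_Y^2}-1\right)\left(x+m_\ell^2\pm\sqrt{x^2-m_\ell^2m_2^2}\right),\qquad m_Y^2=m_2^2+m_\ell^2+2x .$$

Both factors in $s_-$ are nonnegative and decrease with $x$. Evaluating them at $x=m_\ell m_2$ gives $s_-\le m_\ell m_1^2/m_2$. This is below $m_\tau^2$ for both $e$ and $\mu$ whenever $m_1<7$ GeV and $m_2>1.8$ GeV, as in all the $b\to c$ decays considered here. Wherever $s_+\ge m^2$, the two branches are therefore distinct and smooth.

Let $F(x,s)=g_j(s)\,x^5/5!$. Where $s_+(x)>m^2$, define the Hermite interpolant

$$G(x,s)=(s-s_-)^5\sum_{i=0}^4\frac{(s-s_+)^i}{i!}\left[\frac{\partial^i}{\partial\sigma^i}\frac{F(x,\sigma)}{(\sigma-s_-)^5}\right]_{\sigma=s_+},\tag{26}$$

and set $G=0$ elsewhere. The coefficients of $G$, as a polynomial in $s$, are $(s_+-m^2)_+^5$ times smooth functions of $x$. Hence

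$$\tilde g_j=\partial_x^5G$$

is a polynomial of degree at most nine in $s$ with bounded coefficients.

By construction, $F-G$ and its first four $s$ derivatives vanish on both branches. Using the coordinates $(x,\,s-s_\pm(x))$, we see that all partial derivatives through fourth order vanish there. Where $s_+\le m^2$, the same is true of $F$ and $G$ separately. Five integrations by parts over the allowed $x$ interval at fixed $s$ now give

$$\int dx\,x^i\,(g_j-\tilde g_j)=\int dx\,x^i\,\partial_x^5(F-G)=0,\qquad i=0,\dots,4.\tag{27}$$

At fixed hadronic momenta, both the decay distribution and $T_j(p)$ have degree at most two in $\mathbf e$. After averaging over the azimuth about $\mathbf K$, their product has degree at most four in $x$. By Eq. (27) we may replace $g_j$ by $\tilde g_j$.

Let $h(P,K_a)$ be any invariant polynomial, and let $b$ be polynomial as well. Both weights are now polynomial in $P$, so Eq. (20) applies. Lepton universality implies

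$$R(X)\,\Big\langle\widehat{h\,\Delta^6w_j}\Big\rangle_\tau=\Big\langle\widehat{h\,\tilde g_j\,T_j(p)}\Big\rangle_\ell,\qquad j=0,1,2.\tag{28}$$

With the $z_N$ taken from Eq. (23), these relations contain only visible momenta. They are exact in $m_\ell$.

### B. Completeness

Suppose that both modes have a $V-A$ lepton current, but possibly different hadronic tensors $W^\tau$ and $W^\ell$. We assume that the rates have densities in $s$ and that the light-lepton spin is not observed.

*The relations (28) hold for all $h$, $b$ and $j$ if and only if a single hadronic tensor reproduces the fully differential distributions of both modes.*

The "if" part was shown above. For the converse, let $\mathcal D(\mathbf e)$ be the difference between the light-lepton distributions computed from $W^\tau$ and from $W^\ell$, at fixed hadronic momenta with $s>m^2$.

Equations (9), (20) and (27) do not assume universality. They convert Eq. (28) into

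$$\int_{s>m^2}d\mu\;h\,g_j\int d\Omega_{\mathbf e}\,T_j(p)\,\mathcal D(\mathbf e)=0 .$$

In the parent frame the hadronic phase space is compact. By the Weierstrass theorem and averaging over rotations, polynomials in the energies, scalar products and triple products are dense in its continuous invariant functions. All such polynomials are admissible choices of $h$. Since $g_j$ has only finitely many zeros above threshold, it follows that

$$\int d\Omega_{\mathbf e}\,T_j(p)\,\mathcal D(\mathbf e)=0\qquad\text{almost everywhere.}\tag{29}$$

Choose $b$ among the vectors $sK_a-(q\cdot K_a)q$, the vectors $\epsilon^{\mu\nu\alpha\beta}q_\nu K_{a\alpha}K_{a'\beta}$, and their pairwise sums. There are two cases.

- If the $\mathbf K_a$ are not collinear in the $q$ frame, these vectors span space. The $T_j$ then span all spherical harmonics of rank at most two.
- If the $\mathbf K_a$ are collinear, covariance makes $\mathcal D$ axially symmetric, and the three axial harmonics suffice.

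Since $\mathcal D$ has degree at most two in $\mathbf e$, Eq. (29) gives $\mathcal D=0$ in both cases. The tensor equal to $W^\tau$ for $s>m^2$ and to $W^\ell$ otherwise therefore describes both modes, as claimed.

It follows that the relations (28) imply every universality test that is valid for arbitrary form factors at each $q^2$. This includes Eq. (1), the $\tau/\mu$ ratios of Ref. [5], and even tests that assume knowledge of the $\tau$ momentum and spin. Equation (1) alone is strictly weaker. For example, it is unchanged if $\mathcal H_U$ and $\mathcal H_L$ increase in the ratio $2:1$ in the $\tau$ mode, whereas the rank-zero relation is then violated.

## VI. Three classes of $\tau$ decays

In the $\tau^-$ rest frame, let $\vartheta$ be the angle between $\mathbf d$ and the spin. The standard distributions [12] are as follows.

- For $\tau\to\pi\nu$ the distribution is $\frac12(1+\cos\vartheta)$.
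- For $\tau\to\rho\nu$ it is $\frac12(1+\alpha_\rho\cos\vartheta)$, where $\alpha_\rho=(1-2r)/(1+2r)$ and $r=d^2/m^2$.
- For $\tau\to\ell'\nu\bar\nu$ with a massless daughter it is $y^2[3-2y+(1-2y)\cos\vartheta]$, where $y=2d_0/m$.

Their moments give the constants in Eq. (5):

| channel | $e_1$ | $\kappa_1$ | $e_2$ | $\kappa_2$ |
|---|---|---|---|---|
| $\pi\nu$ | $(1+r)/2$ | $(1-r)/6$ | $(1+r+r^2)/3$ | $(1-r^2)/12$ |
| $\rho\nu$ | $(1+r)/2$ | $\alpha_\rho(1-r)/6$ | $(1+r+r^2)/3$ | $\alpha_\rho(1-r^2)/12$ |
| $\ell'\nu\bar\nu$ | $7/20$ | $-1/20$ | $8/45$ | $-1/45$ |

The $\rho$ width is included by averaging over the observed mass spectrum. A nonzero daughter-lepton mass changes only the constants.

At finite beam energy all our weights are bounded, so their variances are finite. By comparison, the weight in Eq. (1) behaves as $v^{-3}$ where the $\tau$ rate behaves as $v^2dv$. Its variance diverges unless the threshold region is cut or damped, a difficulty noted in Refs. [5,6].

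The statistical cost of not knowing $P$ can be calculated. Write a linear weight as $w=A+V\cdot u$ and take $\bar\gamma$ as known. In the parent frame,

$$\hat w=w+\left(\frac{\gamma}{\bar\gamma}-1\right)V^0-\frac{\mathbf n\cdot\mathbf V}{\bar\gamma}.$$

The three terms are uncorrelated, because the decay is isotropic and independent of $\gamma$. Hence

$${\rm Var}\,\hat w={\rm Var}\,w+\frac{{\rm Var}\,\gamma}{\bar\gamma^2}\langle(V^0)^2\rangle+\frac{\langle\gamma^2\rangle-1}{3\bar\gamma^2}\langle\mathbf V^2\rangle .\tag{30}$$

As an example, take $\bar B\to D\tau\bar\nu$ with $\tau\to\pi\nu$ and neglect $m_\pi$. Then $w_*=2s+m^2-6\,q\cdot d$ ranges from $-\Delta$ to $2\Delta$, with $\Delta$ up to $8.5\ {\rm GeV}^2$. One has $V=-m_1(4K+6d)$, with $|\mathbf K|<1.92$ GeV and $|\mathbf d|<2.32$ GeV.

In the $\Upsilon(4S)$ frame $\gamma$ is fixed and the $B$ velocity is about $0.065$. The added variance is then at most about $(4.3\ {\rm GeV}^2)^2$, which is on the scale of $w_*^2$ itself. At a hadron collider the two extra terms in Eq. (30) have no such suppression, and many more events are required.

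## VII. New Physics contributions

Let New Physics affect only the $\tau$ production amplitude, with left-handed neutrinos and the couplings $V_{L,R}$, $S_{L,R}$ and $T_L$. For $m_\ell=0$ define

$$R^{\rm vis}=R(X)\,\frac{\langle\hat w\rangle_\tau}{\langle\hat f\rangle_\ell}.$$

The helicity projection by $w_*$ and the identity (20) do not depend on the operators that produce the $\tau$. Thus $R^{\rm vis}$ is the $\Delta$-weighted negative-helicity rate divided by its SM value.

A left-handed vector coupling gives $R^{\rm vis}=|1+V_L|^2$ for every $X$. Scalar operators produce only positive helicity and drop out, as they do from Eq. (1).

For a transition between pseudoscalars, the negative-helicity rate [13] is proportional to

$$|\vec q\,|^3v^2\left|(1+V_L+V_R)F_++\frac{4m_\tau T_LF_T}{m_1+m_2}\right|^2 ,$$

where $|\vec q\,|$ is the recoil momentum in the parent frame and $F_+$, $F_T$ are the vector and tensor form factors. It follows that

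$$R^{\rm vis}=\frac{\displaystyle\int ds\,|\vec q\,|^3\,\frac{\Delta_+^3}{s^2}\left|(1+V_L+V_R)F_++\frac{4m_\tau T_LF_T}{m_1+m_2}\right|^2}{\displaystyle\int ds\,|\vec q\,|^3\,\frac{\Delta_+^3}{s^2}\,F_+^2}.\tag{31}$$

The tensor coupling enters linearly, whereas the convexity rate of Ref. [6] contains only $|T_L|^2$. The size of the deviation depends on $F_T/F_+$, but the SM value $R^{\rm vis}=1$ does not.

## VIII. Some concluding remarks

We have shown that a form-factor-independent test of lepton universality needs neither the $\tau$ momentum nor the parent momentum. Equations (2) and (25) predict $R(X)$ from averages over visible particles. Equation (28) extends the prediction to all angular structures and to a finite muon mass, and it exhausts the constraints that universality places on an arbitrary hadronic tensor.

Some limitations remain. The closed form (25) neglects the light-lepton mass and so is best suited to electrons. The exact relations (28) have high polynomial degree, and their completeness does not imply good statistical power. An experiment must also correct for QED radiation, backgrounds and efficiency. A known nonzero efficiency that depends on visible momenta can be divided out without a form-factor model, but regions of zero acceptance require an extrapolation. We have not performed a detector study. Equation (30) suggests that untagged $\Upsilon(4S)$ data are the most favorable place to begin.
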